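# Root-n inference for longitudinal treatment effects with one arbitrary nuisance parameter at every time point

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean outcome under a treatment regime with $K$ decision times depends on $K$ propensity scores and $K$ nested outcome regressions. It can be estimated consistently if one member of each pair can be learned. Existing results on root-$n$ inference with high-dimensional or black-box learners, however, also restrict the other member, or require all outcome models to be correct. We remove these restrictions with an online form of double calibration. A single estimator is root-$n$ consistent and asymptotically normal when, at each time, one nuisance parameter is simple and the other is arbitrary, without knowing which is which. For sparse generalized linear models it runs in polynomial time and attains the minimax rate $n^{-1/2}+\max_k\min(s_k^\pi,s_k^r)\log p/n$. For black-box learners we determine the structure-agnostic minimax rate for every fixed $K$, and attain it without knowing the approximation errors or the best learners.

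## 1 Introduction

We study the mean outcome $\tau$ under a treatment regime applied at times $k=1,\dots,K$. It is identified by the g-formula (Robins, 1986). Each time contributes a propensity score (PS) $\pi_k$ and an outcome regression (OR) $r_k$. The regression $r_k$ is a conditional mean of $r_{k+1}$, so its response is not observed.

The standard estimator averages the efficient influence function at estimates $\hat\pi_k,\hat r_k$ (Bang and Robins, 2005). Its bias is

$$\sum_{k=1}^K \mathbb E\Big[\hat W_{k-1}A_k\Big(\frac1{\pi_k}-\frac1{\hat\pi_k}\Big)(\hat r_k-r_k)\Big],\tag{1}$$

where $A_k$ indicates adherence to the regime and $\hat W_{k-1}$ is the cumulative inverse probability weight. With suitable fits, the bias vanishes asymptotically if one factor does at each time. This property is called sequential double robustness, or $2^K$-robustness (Luedtke et al., 2017; Rotnitzky et al., 2017).

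Inference needs more. If one factor in (1) does not converge, the bias is linear in the other, and that factor exceeds $n^{-1/2}$ for high-dimensional and nonparametric learners. This leads to our question.

> **Problem\*.** Suppose that at every time one of $\pi_k,r_k$ is simple, the other is arbitrary, and we are not told which. Is root-$n$ inference on $\tau$ possible? More generally, what is the best rate attainable with given learners for the $2K$ nuisance parameters, and can it be attained without knowing how good they are?

### 1.1 Literature overview and our contribution

For $K=1$, Athey et al. (2018) allow an arbitrary PS when the OR is sparse, and Wang and Shah (2024) treat the reverse case. Liu, Wang and Wang (2023) cover both with one estimator by *double calibration*. They calibrate the OR against possible errors of the PS, and then the PS against possible errors of the OR, including the correction just made. This idea is our starting point. Other single-time approaches, under additional conditions on the fits, include Benkeser et al. (2017) and van der Laan et al. (2024).

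For $K>1$, cross-fitted estimators need the product of the two errors to be $o(n^{-1/2})$ at every time (Rotnitzky et al., 2017; Díaz et al., 2023; Bradic et al., 2024). Viviano and Bradic (2021) need every OR model to be correct. The closest work is Zhang, Ji and Bradic (2021), who allow one misspecified model at each time. They still require the population limits of all fitted models, including the misspecified ones, to be sparse.

A recent line of work describes a black-box learner by its approximation error and its stochastic error (Gu et al., 2026). Let $(a,u)$ and $(b,v)$ be these errors for the treatment and outcome learners. In the partial linear model, the upper bound of Gu (2026) and the lower bound of Hu and Simchi-Levi (2026) give the minimax rate $n^{-1/2}+\rho(a,b,u,v)$, where

$$\rho(a,b,u,v):=ab+\min\{bu+v^2,\ av+u^2\}.\tag{2}$$

Gu also treats single-time treatment effects. His procedure is tuned using the error budgets. Hu and Simchi-Levi leave open the sharp rate for functionals with more than two nuisance components, and adaptation to unknown budgets over a library of learners.

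We solve Problem\*, and thereby answer both questions for the g-formula.

1. The bias of our estimator is at most a sum of $K$ terms of the form (2) (Theorem 3). The constant does not depend on $K$ when the cumulative weights are bounded. Wald intervals are valid, and the estimator is efficient when all nuisance parameters are learnable (Theorem 4).
2. For fixed $K$, the rate $n^{-1/2}+\sum_k\rho(a_k,b_k,u_k,v_k)$ is the structure-agnostic minimax rate, and we attain it adaptively (Theorem 5).
3. For sparse generalized linear models (GLMs), we obtain the minimax rate in polynomial time, with no sparsity condition on the other nuisance parameter or on any limit of its estimate (Theorem 6).

| Work | Times | Requirement for root-$n$ inference |
|---|---|---|
| Liu, Wang and Wang (2023) | 1 | one model sparse, the other arbitrary |
| Gu (2026) | 1 | $\rho=o(n^{-1/2})$, tuned with error budgets |
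| Díaz et al. (2023) | $K$ | product of errors $o(n^{-1/2})$ at each time |
| Viviano and Bradic (2021) | $K$ | all OR models correct |
| Zhang, Ji and Bradic (2021) | 2 (extension noted) | one correct model per time, all limits sparse |
| This paper | $K$ | one simple model per time, the other arbitrary |

*Table 1: Comparison with earlier results.*

Our algorithm uses the supermartingale form of defensive forecasting (Vovk et al., 2005; Chernov et al., 2010), a fixed-point step as in Foster and Hart (2021), online-to-batch averaging (Cesa-Bianchi et al., 2004), and truncation as in Catoni (2012). The lower bounds adapt the four experiments of Hu and Simchi-Levi (2026) and sparse mixtures of the type used by Cai and Guo (2017).

### 1.2 Notation and organization of the paper

Positive constants $C,c$ may change from line to line. In Sections 2 and 3 they depend only on the bounds $M$ and $B$ below, unless stated otherwise. We write $\mathbb P_n$ for an empirical mean. Section 2 defines the estimator, Section 3 analyzes it, and Section 4 gives the applications and lower bounds. Proofs are in the Appendix.

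## 2 Longitudinal treatment effects: the online Double-Calibration estimator

We observe i.i.d. copies of $O=(L_1,A_1,\dots,L_K,A_K,Y)$. Here $A_k=1$ if the unit is uncensored and treated according to the regime at time $k$, and $A_k=0$ otherwise. Put $X_k=(L_1,\dots,L_k)$, $S_k=A_1\cdots A_k$ and $S_0=1$. Starting from $r_{K+1}=Y$, define

$$\pi_k=\mathbb P(A_k=1\mid X_k,S_{k-1}=1),\qquad r_k=\mathbb E[r_{k+1}\mid X_k,S_k=1],\qquad \tau=\mathbb E\,r_1 .$$

Under consistency and sequential unconfoundedness, $\tau$ is the counterfactual mean.

**Condition 1.** $Y\in[0,1]$, and there are known $\kappa_k>0$ with $\pi_k\ge 1/(1+\kappa_k)$ and $\prod_k(1+\kappa_k)\le M$.

We represent the PS by the scaled odds $o_k=(1/\pi_k-1)/\kappa_k\in[0,1]$. For a function $f$ of $X_k$, let

$$\|f\|_k^2=\kappa_k\mathbb E[S_kf^2],\qquad \|f\|_{k,1}=\kappa_k\mathbb E[S_k|f|].$$

### 2.1 Preliminary: the bias of a plan

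Let $B_k=\prod_{j>k}(1+\kappa_j)^2$. A *plan* is a collection of functions $w_k(X_k)\in[0,1]$ and $q_k(X_k)\in[-B_k,B_k]$, regarded as guesses for $o_k$ and $r_k$. It defines weights and pseudo-outcomes

$$\Omega_k=A_k(1+\kappa_kw_k),\qquad W_k=\Omega_1\cdots\Omega_k,\qquad Z_k=q_k+\Omega_k(Z_{k+1}-q_k),$$

with $W_0=1$ and $Z_{K+1}=Y$. Write $\bar r_k=\mathbb E[Z_{k+1}\mid X_k,S_k=1]$.

**Lemma 1.** *Under Condition 1, every plan satisfies:*

(i) $|Z_k|\le 3M^3$ *and* $|\bar r_k|\le B_k$;

(ii) $\mathbb EZ_1-\tau=\sum_k\kappa_k\mathbb E[W_{k-1}A_k(o_k-w_k)(q_k-r_k)]$;

(iii) $\|\bar r_k-r_k\|_k^2\le C\kappa_k\sum_{j>k}\min\{\|w_j-o_j\|_j^2,\|q_j-r_j\|_j^2\}$.

Part (ii) is the known identity (1). Its two error factors can be probed through the observable residuals

$$R_k^1=1-\Omega_k,\qquad R_k^2=\kappa_kA_k(Z_{k+1}-q_k).$$

Given $X_k$ and $S_{k-1}=1$, the mean of $R_k^d$ is $\kappa_k\pi_kz_k^d$, where

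$$z_k^1=o_k-w_k,\qquad z_k^2=\bar r_k-q_k.$$

A direct extension of double calibration meets a cycle. Calibrating at time $k$ needs the weight $W_{k-1}$ from earlier times and the pseudo-outcome $Z_{k+1}$ from later times. The calibrations at those times depend in turn on time $k$. We break the cycle by ordering the *units*: each unit is handled by a plan built from its predecessors.

### 2.2 Online double calibration

For each $k$, fix a countable *library* of measurable functions of $X_k$. It consists of:

- a nonempty set $\mathcal F_k$ of candidates for $o_k$;
- a nonempty set $\mathcal G_k$ of candidates for $r_k$;
- a set $\mathcal H_k$ of directions, along which candidates may be corrected.

Candidates are bounded in absolute value by a constant $B\ge4M^4$. Each element has a code length $\ell\ge1$, with $\sum e^{-\ell}\le1$ over the library at time $k$. The library may be learned from separate data.

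We use a training sample $O_1,\dots,O_n$ and an independent main sample of size $n$. The *tests* at time $k$ are the following functions $t(x,w,q)$:

$$\pm\{f(x)-w\},\qquad \pm\{g(x)-q\},\qquad \pm\operatorname{clip}\big\{\sqrt{\ell(h)/n}\;h(x)\big\}.$$

Here $f\in\mathcal F_k$, $g\in\mathcal G_k$, $h\in\mathcal H_k$, and clip truncates to $[-1,1]$. A test inherits the code length of its element. It holds two accounts, $d=1,2$, with initial capital $V_0^d(t)=e^{-\ell(t)}/4$.

Set $\eta=1/(16MB^2)$. For $i=1,\dots,n$, perform two steps.

**Forecast.** For each $k$, put $\Gamma^d(x,w,q)=\sum_tV_{i-1}^d(t)\,t(x,w,q)$, summing over the tests at time $k$. Let $(w_k^i(x),q_k^i(x))$ be the lexicographically smallest $(w,q)\in[0,1]\times[-B_k,B_k]$ such that

$$\Gamma^1(x,w,q)(w'-w)\le0,\qquad \Gamma^2(x,w,q)(q'-q)\le0\tag{3}$$

for all $(w',q')$ in that rectangle. These functions form plan $i$.

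**Update.** Evaluate plan $i$ on $O_i$. For each $k$, test $t$ and $d$, set

$$V_i^d(t)=V_{i-1}^d(t)\,\big\{1+\eta\,W_{k-1}\,t(X_k,w_k^i,q_k^i)\,R_k^d\big\}.\tag{4}$$

Let $Z_1^i$ be the pseudo-outcome of plan $i$, and put $\bar Z=n^{-1}\sum_iZ_1^i$. Our estimator $\hat\tau$ is the mean of $\bar Z$ over the main sample. We write $\hat\sigma^2$ for the sample variance of $\bar Z$ there.

The procedure is well defined. We have $|t|\le2B$ and $|R_k^d|\le B$, so each factor in (4) lies in $[7/8,9/8]$. Hence the sums $\Gamma^d$ converge, and they are affine in $(w,q)$. Projecting $(w+\Gamma^1,q+\Gamma^2)$ onto the rectangle gives a continuous map, whose fixed points solve (3). Brouwer's theorem supplies one. The solution set is a union of at most nine polygons, so its smallest point is a Borel function of the six affine coefficients and can be found in constant time.

**Remark 1.** Testing $f-w$ against $R^1$, and $g-q$ against $R^2$, keeps each forecast about as accurate as its best candidate. The two crossed pairings perform the double calibration. They involve the current forecasts $w$ and $q$, so each forecast is also calibrated against the correction made to the other.

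## 3 Longitudinal treatment effects: theoretical analysis

### 3.1 The bias bound

For sequences $\varphi=(\varphi^i)$ and $\chi=(\chi^i)$ of functions of $X_k$, define

$$\langle\varphi,\chi\rangle_k=\frac{\kappa_k}{n}\sum_{i=1}^n\mathbb E[W_{k-1}^iA_k\varphi^i\chi^i],\qquad |\varphi|_k^2=\langle\varphi,\varphi\rangle_k .$$

The expectation is over a new observation, with the plans held fixed. A single function is identified with a constant sequence. The symbols $w_k,q_k,\bar r_k,z_k^d$ and $t$ now denote the sequences generated by the $n$ plans. Since $S_k\le W_{k-1}^iA_k\le MS_k$,

$$\frac1n\sum_i\|\varphi^i\|_k^2\le|\varphi|_k^2\le\frac Mn\sum_i\|\varphi^i\|_k^2.\tag{5}$$

**Lemma 2.** *Under Condition 1, there are random variables $U_k\ge1$ with $\mathbb P(U_k>x)\le Ce^{-x/2}$ such that, for every test $t$ at time $k$ and $d=1,2$,*

$$|\langle t,z_k^d\rangle_k|\le\tfrac18|t|_k^2+CU_k\,\ell(t)/n .$$

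This lemma requires no model to be correct. To use it, define the complexity $v_k(g)$ of a bounded function $g$ by

$$v_k(g)^2=\inf\Big\{\frac{\ell(g_0)}n+\|g-g_0\|_k^2+\sum_j|c_j|\,(1+\|h_j\|_k^2)\sqrt{\frac{\ell(h_j)}n}+\Big\|g-g_0-\sum_jc_jh_j\Big\|_{k,1}\Big\}.\tag{6}$$

The infimum is over $g_0\in\mathcal G_k$ and finite linear combinations of directions $h_j\in\mathcal H_k$. The four terms price a candidate, its distance from $g$, a linear correction, and the remainder. Define $u_k(f)$ in the same way with $\mathcal F_k$ in place of $\mathcal G_k$. Finally, let

$$\rho_k=\inf_{f,g}\ \rho\big(\|f-o_k\|_k,\ \|g-r_k\|_k,\ u_k(f),\ v_k(g)\big).$$

**Theorem 3.** *Under Condition 1,*

$$\big|\mathbb E[\bar Z\mid O_1,\dots,O_n]-\tau\big|\le C\sum_{k=1}^KU_k\rho_k,\qquad \mathbb E|\hat\tau-\tau|\le C\Big(n^{-1/2}+\sum_{k=1}^K\rho_k\Big).$$

*The constant depends only on $M$ and $B$.*

Taking $f=o_k$ or $g=r_k$ gives

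$$\rho_k\le\min\{u_k(o_k)^2,\ v_k(r_k)^2\}.\tag{7}$$

So only the simpler nuisance parameter matters at each time. For example, suppose each library has at most $Q$ elements and contains $o_k$ or $r_k$ among the corresponding candidates. Then the risk is at most $C\{n^{-1/2}+K\log(eQ)/n\}$. This holds for every covariate law and all $2^K$ patterns.

### 3.2 Asymptotic normality and efficiency

**Condition 2.** $\mathbb E[S_K\operatorname{var}(Y\mid X_K,S_K=1)]\ge c_Y>0$.

**Theorem 4.** *Suppose Conditions 1 and 2 hold, and let $\Phi$ be the standard normal distribution function.*

(i) *With $C$ depending also on $c_Y$,*

$$\sup_x\Big|\mathbb P\Big(\frac{\sqrt n(\hat\tau-\tau)}{\hat\sigma}\le x\Big)-\Phi(x)\Big|\le C\Big(n^{-1/2}+\sqrt n\sum_k\rho_k\Big).$$

(ii) *Fix $K$ and the $\kappa_k$, and suppose $\sqrt n\sum_k\rho_k\to0$. Suppose also that $\inf_f\{\|f-o_k\|_k+u_k(f)\}$ and $\inf_g\{\|g-r_k\|_k+v_k(g)\}$ tend to zero for every $k$. Then*

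$$\sqrt n(\hat\tau-\tau)=\sqrt n\,\mathbb P_n(Z^*-\tau)+o_{\mathbb P}(1),$$

*where $Z^*$ is $Z_1$ under the true plan $(o_k,r_k)_k$ and $\mathbb P_n$ refers to the main sample.*

Part (i) does not require $\bar Z$ or its variance to converge. In part (ii), $Z^*-\tau$ is the efficient influence function. Exchanging the two samples and averaging therefore gives an estimator that is efficient for all $2n$ observations.

## 4 Applications of online double calibration

In this section $K$ is fixed. Constants may depend on $K$, the $\kappa_k$, and the constants and links in the conditions. We observe $N=(2K+2)n$ units in folds of size $n$. Two folds are the training and main samples.

The other folds produce a *pilot plan*, backwards from $k=K$, using fresh data at each time. We write $\hat Z_{k+1}$ for the pseudo-outcome of the part already built. Regressing on this pseudo-outcome follows Luedtke et al. (2017) and Rotnitzky et al. (2017).

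### 4.1 Black-box learners

**Condition 3.** There are known probability measures $\nu_k$ with $B^{-1}\nu_k\le\mathbb P(S_{k-1}=1,X_k\in\cdot)\le B\nu_k$.

This plays the role of the uniform design in Hu and Simchi-Levi (2026). Let $\mathbb F$ be a countable class of $[0,1]$-valued functions of $X_k$. Its *radius* is the smallest $s\ge\sqrt{\log n/n}$ such that

$$\mathbb E\sup\Big\{\frac1n\sum_{i=1}^n\varepsilon_ih(x_i):\ h\in\mathbb F-\mathbb F,\ \|h\|_{L_2(\nu_k)}\le\delta\Big\}\le\delta s\quad\text{for all }\delta\ge s .$$

Here the $x_i$ are i.i.d. from $\nu_k$ and the $\varepsilon_i$ are independent random signs.

At time $k$ we are given classes $\mathbb F_{kj}$ for $o_k$ and $\mathbb G_{kj}$ for $r_k$, where $j\le J\le n$. Their radii are $u_{kj}$ and $v_{kj}$. Their unknown approximation errors are

$$a_{kj}=\inf_{f\in\mathbb F_{kj}}\|f-o_k\|_k,\qquad b_{kj}=\inf_{g\in\mathbb G_{kj}}\|g-r_k\|_k.$$

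On one fold, fit each class by minimizing, to within $1/n$, the empirical mean of

$$S_{k-1}\{\kappa_kA_kf^2-2(1-A_k)f\}\qquad\text{or}\qquad \kappa_kS_k(g^2-2\hat Z_{k+1}g).\tag{8}$$

The first loss is Riesz regression (Chernozhukov et al., 2024). On a second fold, select among the fits with the same losses to obtain the pilot plan at time $k$. The library contains all $2J$ fits as candidates, with the directions constructed in Appendix B.1.

**Theorem 5.** (i) *Under Conditions 1 and 3, this estimator satisfies*

$$\mathbb E|\hat\tau-\tau|\le C(n^{-1/2}+\mathcal R),\qquad \mathcal R=\sum_{k=1}^K\min_{j,j'}\rho(a_{kj},b_{kj'},u_{kj},v_{kj'}).$$

*Under Condition 2, Theorem 4(i) holds with $\mathcal R$ in place of $\sum_k\rho_k$.*

(ii) *Let $\kappa_k\ge3$ for all $k$, and let $n$ be large. Take any $a_k,b_k\in[0,1]$ and $u_k,v_k\in[\sqrt{\log n/n},1]$. There are covariate spaces, measures $\nu_k$, and classes $\mathbb F_k,\mathbb G_k$ of radii at most $u_k,v_k$ such that*

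$$\inf_{\tilde\tau}\sup_{\mathbb P}\mathbb E|\tilde\tau-\tau|\ge c\Big\{n^{-1/2}+\sum_{k=1}^K\rho(a_k,b_k,u_k,v_k)\Big\}.$$

*The supremum is over laws satisfying Conditions 1 and 3 with approximation errors at most $a_k,b_k$.*

**Remark 2.** Although the regressions are nested, the rate contains no product of errors from different times. The pair $(j,j')$ minimizing $\rho$ need not consist of the two best predictors, and the estimator performs as well as that pair without identifying it. This adaptivity is, to our knowledge, new even for $K=1$.

### 4.2 Sparse generalized linear models

Let $\xi_k=\xi_k(X_k)\in[-1,1]^p$ be features with first coordinate 1, where $p\ge n$. Let $\phi:\mathbb R\to(0,1)$ and $\psi:\mathbb R\to\mathbb R$ be twice continuously differentiable links with positive derivatives and $\phi(0)=\psi(0)=1/2$. Take $s_k^\pi,s_k^r\in\{1,2,\dots,\infty\}$.

**Condition 4.** For every $k$, $\mathbb E[S_k\xi_k\xi_k^\top]\succeq c_0I$. Moreover, on $\{S_{k-1}=1\}$:

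- if $s_k^\pi<\infty$, then $\pi_k=\phi(\xi_k^\top\gamma_k)$ with $\|\gamma_k\|_0\le s_k^\pi$ and $|\xi_k^\top\gamma_k|\le C_0$;
- if $s_k^r<\infty$, then $r_k=\psi(\xi_k^\top\beta_k)$ with $\|\beta_k\|_0\le s_k^r$ and $|\xi_k^\top\beta_k|\le C_0$.

A nuisance parameter with infinite sparsity is arbitrary, subject to Condition 1. Condition 3 is not assumed. Put

$$s^*=\max_k\min(s_k^\pi,s_k^r),\qquad \lambda=\sqrt{\log p/n}.$$

Let $\tilde\phi,\tilde\psi$ be antiderivatives of the links, and let $C_1$ be a large constant. On a fresh fold, compute $\hat\gamma_k$ and $\hat\beta_k$ by minimizing, over the $\ell_1$-ball of radius $n$,

$$\mathbb P_nS_{k-1}\{\tilde\phi(\xi_k^\top\gamma)-A_k\xi_k^\top\gamma\}+C_1\lambda\|\gamma\|_1,$$

$$\mathbb P_nS_k\{\tilde\psi(\xi_k^\top\beta)-\hat Z_{k+1}\xi_k^\top\beta\}+C_1\lambda\|\beta\|_1.$$

Let $\iota_k^\pi$ and $\iota_k^r$ be the fitted indices truncated to $[-C_0-1,C_0+1]$, and put $\phi_k=(1/\phi-1)/\kappa_k$. The library has two candidates, $\phi_k(\iota_k^\pi)$ and $\psi(\iota_k^r)$, and $B$ is chosen to bound them. Its $2p$ directions are $\phi_k'(\iota_k^\pi)\xi_{kj}$ and $\psi'(\iota_k^r)\xi_{kj}$. All code lengths equal $\log(2p+2)$. The pilot plan is the pair of candidates clipped to $[0,1]$.

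**Theorem 6.** *Suppose $s^*\le c\sqrt{n/\log p}$ for a small enough constant $c$.*

(i) *Under Conditions 1 and 4,*

$$\mathbb E|\hat\tau-\tau|\le C\Big(\frac1{\sqrt n}+\frac{s^*\log p}{n}\Big).$$

*Under Condition 2, Theorem 4(i) holds with $s^*\log p/n$ in place of $\sum_k\rho_k$.*

(ii) *Suppose $p\ge n^{1+\delta}$ for a fixed $\delta>0$, $\kappa_k\ge3$ for all $k$, $C_0\ge1$ and $c_0\le4^{-K-1}$. For $\xi_k=(1,L_k)$ with $L_k\in\{-1,1\}^{p-1}$, the minimax risk over Conditions 1 and 4 is at least a constant multiple of the rate in (i).*

In this range, root-$n$ estimation is thus possible exactly when $\min(s_k^\pi,s_k^r)=O(\sqrt n/\log p)$ at every time. Wald intervals are asymptotically exact when $O$ is replaced by $o$. The estimator uses neither the sparsity levels nor the pattern. It requires $2K$ convex programs and $O(Kn^2p)$ further operations.

## 5 Concluding remarks

Sequential double robustness extends from consistency to inference, and the optimal nuisance error is a sum of single-time errors. Several limitations remain. The lower bounds are for fixed $K$. The library in Theorem 5 uses a reference measure and is not claimed to be efficiently computable. The step size $\eta$ was chosen to simplify the proofs, and we have not studied numerical performance.

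## References

- Athey, S., Imbens, G. and Wager, S. (2018). Approximate residual balancing. *JRSS B* 80.
- Bang, H. and Robins, J. (2005). Doubly robust estimation in missing data and causal inference models. *Biometrics* 61.
- Bednorz, W. and Martynek, R. (2022). The suprema of infinitely divisible processes. *Ann. Probab.* 50.
- Benkeser, D., Carone, M., van der Laan, M. and Gilbert, P. (2017). Doubly robust nonparametric inference on the average treatment effect. *Biometrika* 104.
- Bentkus, V. and Götze, F. (1996). The Berry–Esseen bound for Student's statistic. *Ann. Probab.* 24.
- Bradic, J., Ji, W. and Zhang, Y. (2024). High-dimensional inference for dynamic treatment effects. arXiv:2110.04924.
- Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression. *Ann. Statist.* 45.
- Catoni, O. (2012). Challenging the empirical mean and empirical variance. *Ann. IHP Probab. Stat.* 48.
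- Cesa-Bianchi, N., Conconi, A. and Gentile, C. (2004). On the generalization ability of on-line learning algorithms. *IEEE Trans. Inf. Theory* 50.
- Chernov, A., Kalnishkan, Y., Zhdanov, F. and Vovk, V. (2010). Supermartingales in prediction with expert advice. *Theor. Comput. Sci.* 411.
- Chernozhukov, V., Newey, W., Quintas-Martinez, V. and Syrgkanis, V. (2024). Automatic debiased machine learning via Riesz regression. Preprint.
- Díaz, I., Williams, N., Hoffman, K. and Schenck, E. (2023). Nonparametric causal effects based on longitudinal modified treatment policies. *JASA* 118.
- Foster, D. and Hart, S. (2021). Forecast hedging and calibration. *J. Polit. Econ.* 129.
- Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
- Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
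- Hu, H. and Simchi-Levi, D. (2026). Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.
- Liu, L., Wang, X. and Wang, Y. (2023). Root-n consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174.
- Luedtke, A., Sofrygin, O., van der Laan, M. and Carone, M. (2017). Sequential double robustness in right-censored longitudinal models. arXiv:1705.02459.
- Robins, J. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Math. Modelling* 7.
- Rotnitzky, A., Robins, J. and Babino, L. (2017). On the multiply robust estimation of the mean of the g-functional. arXiv:1705.08582.
- Talagrand, M. (2021). *Upper and Lower Bounds for Stochastic Processes*, 2nd ed. Springer.
- van der Laan, L., Luedtke, A. and Carone, M. (2024). Doubly robust inference via calibration. arXiv:2411.02771.
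- Viviano, D. and Bradic, J. (2021). Dynamic covariate balancing. arXiv:2103.01280.
- Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. *AISTATS*.
- Wang, Y. and Shah, R. (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. *Ann. Statist.* 52.
- Zhang, Y., Ji, W. and Bradic, J. (2021). Dynamic treatment effects: high-dimensional inference under model misspecification. arXiv:2111.06818.

## Appendix A: Proofs for Sections 2 and 3

### A.1 Proof of Lemma 1

Fix $k$, and put $P_{k-1}=1$ and $P_j=\Omega_k\cdots\Omega_j$. Then

$$Z_k=\sum_{j\ge k}(P_{j-1}-P_j)q_j+P_KY.$$

The sequence $P_j$ is at most $M$, and it is nondecreasing until it possibly drops to zero. Its total variation is therefore at most $2M$. Since $B_j\le M^2$, we get $|Z_k|\le3M^3$.

Let $\varpi_k=\pi_k(1+\kappa_kw_k)\in[0,1+\kappa_k]$, so that $1-\varpi_k=\kappa_k\pi_k(o_k-w_k)$. We have

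$$\mathbb E[Z_k\mid X_k,S_{k-1}=1]=(1-\varpi_k)q_k+\varpi_k\bar r_k.\tag{9}$$

If $|\bar r_k|\le B_k$, the right side is bounded in absolute value by $(1+2\kappa_k)B_k\le B_{k-1}$. As $|\bar r_K|\le1$, backward induction proves (i).

Put $e_j=(o_j-w_j)(q_j-r_j)$. Subtracting $r_k$ from (9) and iterating gives

$$\bar r_k-r_k=\sum_{j>k}\kappa_j\,\mathbb E[\Omega_{k+1}\cdots\Omega_{j-1}A_je_j\mid X_k,S_k=1].$$

For $k=0$ the left side is $\mathbb EZ_1-\tau$, which proves (ii).

Since $\sum_j\kappa_j\le M$, the Cauchy–Schwarz and Jensen inequalities give

$$(\bar r_k-r_k)^2\le M^3\sum_{j>k}\kappa_j\mathbb E[S_je_j^2\mid X_k,S_k=1].$$

Multiply by $\kappa_kS_k$, take expectations, and use $|e_j|\le\min\{2M^2|o_j-w_j|,\,|q_j-r_j|\}$. This proves (iii). ∎

### A.2 Proof of Lemma 2

Fix $k$, and let $\mathbb E_{i-1}$ condition on $O_1,\dots,O_{i-1}$. These observations determine all of plan $i$. The total capital $V_i=\sum_{t,d}V_i^d(t)$ satisfies $V_0\le1$ and

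$$\mathbb E_{i-1}[V_i-V_{i-1}]=\eta\kappa_k\,\mathbb E_{i-1}\big[W_{k-1}^iA_k\{\Gamma^1(o_k-w_k^i)+\Gamma^2(\bar r_k^i-q_k^i)\}\big].$$

By Lemma 1(i), the point $(o_k,\bar r_k^i)$ lies in the rectangle of (3). Hence this increment is nonpositive, and $\mathbb EV_n\le1$.

For one account, write the factor in (4) as $1+y_i$, where $|y_i|\le1/8$. Given $X_k$ and $S_{k-1}=1$, the second moment of $R_k^1$ is

$$1-\pi_k+\pi_k\kappa_k^2w_k^2\le M\kappa_k\pi_k.$$

That of $R_k^2$ is at most $16M^6\kappa_k^2\pi_k$. Both are at most $B^2\kappa_k\pi_k$. Therefore

$$\sum_i\mathbb E_{i-1}y_i=n\eta\langle t,z_k^d\rangle_k,\qquad \sum_i\mathbb E_{i-1}y_i^2\le n\eta^2MB^2|t|_k^2.\tag{10}$$

Since $(1+y)^{-1}\le1-y+2y^2$ for $|y|\le1/2$, the variable

$$\Xi^d(t)=\prod_i(1+y_i)^{-1}\exp\{\mathbb E_{i-1}(y_i-2y_i^2)\}$$

has mean at most 1. So does $\Xi=\sum_{t,d}V_0^d(t)\,\Xi^d(t)$. For every account,

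$$\exp\Big\{\sum_i\mathbb E_{i-1}(y_i-2y_i^2)\Big\}=\Xi^d(t)\frac{V_n^d(t)}{V_0^d(t)}\le16e^{2\ell(t)}\,\Xi\,V_n .$$

Set $U_k=1+\log^+\Xi+\log^+V_n$. Markov's inequality gives its tail bound. Take logarithms, insert (10), and use $2\eta MB^2=1/8$. Applying the result to both $t$ and $-t$ completes the proof. ∎

### A.3 Two properties of $\rho$

**Lemma 7.** *Let $a,b,u,v\ge0$, $\bar a=a+u$, $\bar b=b+v$ and $\rho=\rho(a,b,u,v)$.*

(i) *If $\bar b\le\bar a$, then $\bar b^2+b\bar a\le8\rho$. If $\bar a\le\bar b$, then $\bar a^2+a\bar b\le8\rho$.*

(ii) *If $u'\le C(\bar a+\epsilon)$ and $v'\le C(\bar b+\epsilon)$, then $\rho(a,b,u',v')\le C'(\rho+\epsilon^2)$.*

*Proof.* By symmetry, assume $\bar b\le\bar a$. Since $b\le\bar a$,

$$\bar b^2+b\bar a\le3b\bar a+2v^2\le3(ab+bu+v^2).$$

Also $\bar b^2+b\bar a\le2\bar a\bar b$. This is at most $4(ab+av)$ if $u\le a$, and at most $8u^2$ otherwise. That proves (i). For (ii), note that

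$$\rho(a,b,u',v')\le ab+bu'+v'^2\le C''(b\bar a+\bar b^2+\epsilon^2),$$

and apply (i). ∎

### A.4 Proof of Theorem 3

We drop the index $k$ within a single time.

**Step 1: from tests to general functions.** Let $h$ be a direction and $\theta=\sqrt{\ell(h)/n}$. Its test $t=\operatorname{clip}(\theta h)$ satisfies $|t|\le\theta|h|$ and $|\theta h-t|\le\theta^2h^2$ pointwise. Since $|z^d|\le2M^2$ pointwise, Lemma 2 and (5) give

$$|\langle h,z^d\rangle|\le CU\theta(1+\|h\|^2).$$

Decompose $g-q$ into $g_0-q$, a combination of directions, and a remainder, as in (6). Apply Lemma 2 to the first part, and use $|g_0-q|^2\le2|g-q|^2+2M\|g-g_0\|^2$. The same argument applies to $f-w$. Thus, for all $f,g$ and $d=1,2$,

$$|\langle g-q,z^d\rangle|\le\tfrac14|g-q|^2+CUv(g)^2,\qquad |\langle f-w,z^d\rangle|\le\tfrac14|f-w|^2+CUu(f)^2.\tag{11}$$

**Step 2: accuracy at one time.** Choose any $f,g$ at each time, and set

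$$a=\|f-o\|,\quad b=\|g-r\|,\quad \bar a=a+\sqrt U\,u(f),\quad \bar b=b+\sqrt U\,v(g),\quad D=|\bar r-r|.$$

We have the identities

$$|f-w|^2=\langle f-w,z^1\rangle+\langle f-w,f-o\rangle,\qquad |g-q|^2=\langle g-q,z^2\rangle+\langle g-q,g-\bar r\rangle .$$

By (11) and the Cauchy–Schwarz inequality,

$$|f-w|+|o-w|\le C\bar a,\qquad |g-q|+|r-q|\le C(\bar b+D).\tag{12}$$

**Step 3: propagation across times.** Let $\epsilon^2=\sum_j\min(\bar a_j,\bar b_j)^2$. Average Lemma 1(iii) over the plans, and apply (5) and (12). This gives

$$D_k^2\le C\kappa_k\Big(\epsilon^2+\sum_{j>k}D_j^2\Big).$$

Backward induction now yields

$$\sum_kD_k^2\le\epsilon^2\prod_k(1+C\kappa_k)\le e^{CM}\epsilon^2.\tag{13}$$

**Step 4: the bias.** By Lemma 1(ii), the conditional bias is $\sum_kE_k$, where $E_k=\langle o_k-w_k,q_k-r_k\rangle_k$.

If $\bar b\le\bar a$, write

$$E=-\langle g-q,z^1\rangle+\langle o-w,g-r\rangle .$$

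Then (11) and (12) give $|E|\le C(\bar b^2+D^2+b\bar a)$.

If $\bar a<\bar b$, write

$$E=-\langle f-w,z^2\rangle+\langle f-w,\bar r-r\rangle+\langle o-f,q-r\rangle .$$

Then

$$|E|\le C\{\bar a^2+\bar aD+a(\bar b+D)\}\le C(\bar a^2+D^2+a\bar b).$$

Sum over $k$, and apply (13) and Lemma 7(i). The absolute bias is at most

$$C\sum_k\rho\big(a_k,b_k,\sqrt{U_k}\,u_k(f_k),\sqrt{U_k}\,v_k(g_k)\big)\le C\sum_kU_k\,\rho\big(a_k,b_k,u_k(f_k),v_k(g_k)\big).$$

Taking infima proves the first claim. The second follows from $\mathbb EU_k\le C$ and $|\bar Z|\le3M^3$. ∎

### A.5 Proof of Theorem 4

Condition on the training sample. Given $(X_K,A_1,\dots,A_K)$, the variable $\bar Z$ is affine in $Y$, with slope $n^{-1}\sum_iW_K^i\ge S_K$. Hence $\operatorname{var}(\bar Z)\ge c_Y$.

For centered i.i.d. variables $\zeta$ with variance $\sigma^2$, Student's statistic is within $C\,\mathbb E|\zeta|^3/(\sigma^3\sqrt n)$ of the standard normal law in Kolmogorov distance (Bentkus and Götze, 1996). Apply this to $\bar Z$ minus its conditional mean.

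By Chebyshev's inequality, $\hat\sigma^2\ge c_Y/2$ outside an event of probability $C/n$. In that case, centering at $\tau$ instead shifts the statistic by at most $C\sqrt n\sum_kU_k\rho_k$. Since $\Phi$ is Lipschitz, averaging over the training sample proves (i).

For (ii), equations (12) and (13) give $|w_k-o_k|_k+|q_k-r_k|_k\to0$ in probability. The recursion for $Z_1$ gives

$$|Z_1^i-Z^*|\le C\sum_kS_{k-1}\big(|w_k^i-o_k|+|q_k^i-r_k|\big).$$

By overlap, (5) and Jensen's inequality, $\|\bar Z-Z^*\|_{L_2(\mathbb P)}\to0$ in probability. Conditional Chebyshev's inequality and the bias bound finish the proof. ∎

## Appendix B: Proofs for Section 4

For the upper bounds, we apply Theorems 3 and 4 conditionally on the pilot folds. Exceptional events of probability $C/n$ do not affect the stated rates, because $\hat\tau$ is bounded. In B.1 and B.2, $\bar r_k$ refers to the pilot plan.

### B.1 Proof of Theorem 5(i)

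Under Conditions 1 and 3, the norm $\|\cdot\|_k$ is equivalent to the $L_2(\nu_k)$ norm, which we write as $\|\cdot\|_\nu$.

**Step 1: a normalized class.** For a class $\mathbb F$ of radius $s$, split $\mathbb F-\mathbb F$ into the shell $\|h\|_\nu\le s$ and the shells $2^{l-1}s<\|h\|_\nu\le2^ls$, $l\ge1$. On each shell, the functions

$$\frac{h}{s(s+\|h\|_\nu)}$$

have Rademacher average at most 2. Their second moments and sup norms are at most $s^{-2}\le n/\log n$.

Talagrand's concentration inequality bounds their Rademacher supremum by $C(1+x/\log n)$, with probability at least $1-e^{-x}$. There are $O(n\log n)$ nonempty shells over all classes at time $k$. By a union bound, the set $\mathcal U_k$ of all these normalized functions has Rademacher average at most $C$.

**Step 2: the pilot fits.** Up to additive constants, the losses in (8) have means $\|f-o_k\|_k^2$ and $\|g-\bar r_k\|_k^2$. They vanish when $S_{k-1}=0$ and are Lipschitz in the fitted value.

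Rademacher averages over the units with $S_{k-1}=1$ are at most $B$ times those under $\nu_k$. To see this, retain each unit with probability $1/B$ and apply Jensen's inequality. By Condition 3, the retained sample is also a thinning of a $\nu_k$-sample, and thinning cannot increase the average.

Fix $f$ in a class of radius $s$. Symmetrization, contraction and the shell argument of Step 1 give, with probability at least $1-n^{-2}$,

$$|(\mathbb P_n-\mathbb P)\{\mathrm{loss}(f')-\mathrm{loss}(f)\}|\le Cs(s+\|f'-f\|_k)$$

for all $f'$ in the class. Take $f$ to be a near-best approximant and $f'$ the empirical minimizer. A union bound gives, with probability at least $1-C/n$, for all $k$ and $j$,

$$\|\hat f_{kj}-o_k\|_k\le C(a_{kj}+u_{kj}),\qquad \|\hat g_{kj}-r_k\|_k\le C(b_{kj}+v_{kj}+\|\bar r_k-r_k\|_k).\tag{14}$$

Bernstein's maximal inequality bounds the localized average of a class of $Q\ge2$ functions by

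$$C\big(\delta\sqrt{\log Q/n}+\log Q/n\big).\tag{15}$$

So the $J$ fits form a class of radius at most $C\sqrt{\log n/n}$. The same argument then shows that the selected fits satisfy (14) with the minimum over $j$ on the right.

Put $\epsilon^2=\sum_k\min_{j,j'}\min(a_{kj}+u_{kj},\,b_{kj'}+v_{kj'})^2$. Lemma 1(iii) and backward induction give $\|\bar r_k-r_k\|_k\le C\epsilon$. Lemma 7(i) gives $\epsilon^2\le8\mathcal R$.

**Step 3: the directions.** We use the decomposition theorem for empirical processes (Bednorz and Martynek, 2022; Talagrand, 2021, Theorem 6.8.3), in the following form.

> Let $\mathcal U$ be a countable class of centered functions in $L_2(\nu)$, and put $\mathsf S=\mathbb E\sup_{h\in\mathcal U}|\sum_{i\le n}h(x_i)|$. Then $\mathcal U\subset T+T'$, where $0\in T$, Talagrand's $\gamma_2$-functional of $T$ in $L_2(\nu)$ is at most $C\mathsf S/\sqrt n$, and $\mathbb E\sup_{h\in T'}\sum_{i\le n}|h(x_i)|\le C\mathsf S$.

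Apply this to $\mathcal U_k$ after centering. By Step 1 and symmetrization, $\mathsf S\le Cn$. Hence every element of $T'$ has $L_1(\nu)$ norm at most $C$. Moreover, there are sets $T_0=\{0\},T_1,T_2,\dots$ with $|T_l|\le2^{2^l}$ and

$$\sup_{t\in T}\sum_l2^{l/2}\operatorname{dist}(t,T_l)\le C\sqrt n.$$

As directions, take the constant 1 with code length 2, and all nonzero differences $t-t'$ with $t\in T_l$ and $t'\in T_{l-1}$. Normalize these differences in $L_2(\nu)$ and give them code length $C2^l$. Give the candidates code length $\log(4J)$. For large $C$, the constraint $\sum e^{-\ell}\le1$ holds.

Write $h\in\mathcal U_k$ as its mean, plus an element of $T$, plus an element of $T'$. The mean is at most $\sqrt n$ in absolute value. Expand the element of $T$ as a telescoping sum of nearest points in the sets $T_l$, and truncate once the remainder is small. For this expansion, the last two terms of (6) total at most $C$.

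By homogeneity, those two terms total at most $Cs(s+\|h\|_\nu)$ for any $h\in\mathbb F-\mathbb F$, where $s$ is the radius of $\mathbb F$.

**Step 4: conclusion.** Take near-best approximants $f\in\mathbb F_{kj}$ and $g\in\mathbb G_{kj'}$. Use $\hat f_{kj}$ and $\hat g_{kj'}$ as the candidates in (6). Steps 2 and 3 give

$$u_k(f)\le C(a_{kj}+u_{kj}),\qquad v_k(g)\le C(b_{kj'}+v_{kj'}+\epsilon).$$

By Lemma 7(ii), $\sum_k\rho_k\le C(\mathcal R+\epsilon^2)\le C\mathcal R$. ∎

### B.2 Proof of Theorem 6(i)

Suppose $s_k^r\le s^*$ and $\|\bar r_k-r_k\|_k^2\le Cs^*\lambda^2$. We first bound the error of $\hat\beta_k$, by an imputed-lasso argument of the kind used by Bradic et al. (2024). Condition 4 gives $\|\beta_k\|_1\le C\sqrt{s^*}\le n$, so $\beta_k$ is feasible.

By Hoeffding's inequality, with probability at least $1-1/n$, all entries of

$$(\mathbb P_n-\mathbb P)S_k\xi_k\xi_k^\top\qquad\text{and}\qquad(\mathbb P_n-\mathbb P)S_k(\hat Z_{k+1}-r_k)\xi_k$$

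are at most $C\lambda$ in absolute value.

Write $m(\Delta)^2=\mathbb E[S_k(\xi_k^\top\Delta)^2]\ge c_0\|\Delta\|_2^2$. If $\|\Delta\|_1\le1$, the index $\xi_k^\top(\beta_k+\Delta)$ stays in $[-C_0-1,C_0+1]$, where $\psi'$ is bounded below. The objective at $\beta_k+\Delta$, minus its value at $\beta_k$, is then at least

$$c\,m(\Delta)^2-C\sqrt{s^*}\lambda\,m(\Delta)-C\lambda\|\Delta\|_1+C_1\lambda\big(\|\Delta\|_1-2\sqrt{s^*}\|\Delta\|_2\big).$$

For large $C_1$, this is at least

$$c\,m(\Delta)^2+c\lambda\|\Delta\|_1-Cs^*\lambda^2.$$

Since $s^*\lambda$ is small, the last expression is positive when $\|\Delta\|_1=1$. By convexity, $\hat\Delta=\hat\beta_k-\beta_k$ satisfies $\|\hat\Delta\|_1<1$, and hence

$$m(\hat\Delta)^2+\lambda\|\hat\Delta\|_1\le Cs^*\lambda^2.\tag{16}$$

If instead $s_k^\pi\le s^*$, the same argument applies to $\hat\gamma_k$, with $S_{k-1}$ in place of $S_k$ and no pseudo-outcome bias.

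In either case the truncation of the index is inactive, and one member of the pilot plan at time $k$ has squared error at most $Cs^*\lambda^2$. Lemma 1(iii) then supplies the assumed bound on $\bar r-r$ at the preceding time. Since $\bar r_K=r_K$, backward induction covers every $k$.

When $s_k^r\le s^*$, Taylor's theorem gives

$$r_k-\psi(\iota_k^r)=-\sum_j\hat\Delta_j\,\psi'(\iota_k^r)\xi_{kj}+O\{(\xi_k^\top\hat\Delta)^2\}.$$

Inserting this in (6) and using (16) gives

$$v_k(r_k)^2\le C\{\lambda^2+m(\hat\Delta)^2+\lambda\|\hat\Delta\|_1\}\le Cs^*\lambda^2.$$

When $s_k^\pi\le s^*$, the same bound holds for $u_k(o_k)^2$. Equation (7) completes the proof. ∎

### B.3 Proofs of Theorems 5(ii) and 6(ii)

Since $K$ is fixed, it suffices to prove each term of each lower bound separately.

**A common construction.** Fix a time $k$. For Theorem 5, take $\psi(x)=1/2+x$. Fix a small $c_1>0$. Let $F$ and $G$ be functions of $L_k$ taking values in a small fixed neighborhood of $1/2$. Generate the data as follows.

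- For $j\le k$, $L_j$ is uniform on $\{-1,1\}^{p-1}$ and independent of the past.
- For $j\ne k$, $A_j$ is an independent fair coin. Given the past, $A_k$ is Bernoulli$(F)$.
- Next draw a sign $\zeta$. It is uniform if $A_k=0$. If $A_k=1$, its law is determined by $\mathbb E[\psi(c_1\zeta)\mid X_k,A_k=1]=G$, and both its probabilities lie in $[1/4,3/4]$.
- For $j>k$, the first coordinate of $L_j$ is $\zeta$, and the others are independent uniform signs.
- Finally, $Y$ is Bernoulli$(\psi(c_1\zeta))$.

Then $\pi_k=F$, $r_k=G$ and $\tau=\mathbb EG$. At other times, $\pi_j=1/2$. We have $r_j=\tau$ for $j<k$ and $r_j=\psi(c_1\zeta)$ for $j>k$.

Condition 1 holds. Condition 3 holds with $\nu_j$ uniform on the support of $X_j$. The law of $L_j$ on $\{S_j=1\}$ dominates $4^{-K-1}$ times the uniform law, which gives the eigenvalue bound in Condition 4. We may reveal $\zeta$ to the statistician even when $k=K$.

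Comparing $F=G=1/2$ with $F=1/2$, $G=1/2+cn^{-1/2}$ gives the term $n^{-1/2}$ in both theorems. It needs at most two functions per class, and sparsity at most 1.

**A mixture bound.** Take $s$ disjoint blocks of $Q$ coordinates of $L_k$. Let $I$ select one coordinate uniformly from each block, and let $\Sigma_I$ be their sum. Under $\mathbb P_I$, let $F$ and $G$ be fixed $\theta$-Lipschitz functions of $\Sigma_I$. Under $\mathbb P_0$, replace them by the constants $\mathbb EF$ and $\mathbb E[FG]/\mathbb EF$. Then

$$\tau(\mathbb P_0)-\tau(\mathbb P_I)=\operatorname{cov}(F,G)/\mathbb EF.\tag{17}$$

Let $\omega=(A_k,\zeta)$, and let $p_I(\omega)$ be its conditional probability given $L_k$. This is $C\theta$-Lipschitz in $\Sigma_I$. Its mean is the null probability $p_0(\omega)\ge c$. All other variables have the same conditional law under every hypothesis.

Suppose $I$ and $I'$ share $t$ coordinates. Given the sum of those coordinates, $p_I(\omega)$ and $p_{I'}(\omega)$ are independent and have the same conditional mean. That mean is $C\theta$-Lipschitz in the shared sum, whose variance is $t$. Therefore

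$$\mathbb E_0\Big[\frac{d\mathbb P_I}{d\mathbb P_0}\frac{d\mathbb P_{I'}}{d\mathbb P_0}\Big]=1+\sum_\omega\frac{\operatorname{cov}\{p_I(\omega),p_{I'}(\omega)\}}{p_0(\omega)}\in[1,\,1+C\theta^2t].$$

For independent $I$ and $I'$, the overlap $t$ is Binomial$(s,1/Q)$. So the $\chi^2$-divergence of the $N$-sample mixture from the null satisfies

$$1+\chi^2\le\mathbb Ee^{Cn\theta^2t}\le\exp\{se^{Cn\theta^2}/Q\}.\tag{18}$$

Any two laws satisfy $1-\mathrm{TV}\ge1/\{2(1+\chi^2)\}$. Whenever (18) is bounded, Le Cam's method therefore bounds the minimax risk below by a constant multiple of (17).

**Sparse models.** Let $k$ attain the maximum in the definition of $s^*$. Take $s=s^*$, $Q=\lfloor(p-1)/s\rfloor$ and $\theta_0=c'\lambda$, with

$$F=\phi(\theta_0\Sigma_I),\qquad G=\psi(\theta_0\Sigma_I).$$

The index is bounded by the small constant $c's^*\lambda$. All laws satisfy Condition 4, the null having intercept-only models at time $k$. Since $s^2\le n\le p^{1/(1+\delta)}$, the bound (18) is bounded for small $c'$. Both links have derivatives bounded below near zero, so

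$$\operatorname{cov}(F,G)\ge c\,\theta_0^2s\ge c\,s^*\log p/n.$$

This proves Theorem 6(ii).

**Black-box classes.** Drop the index $k$ from the budgets. Take $s=1$ and $p-1=Q=\lfloor e^{cn\sigma^2}\rfloor$, where $\sigma\ge\sqrt{\log n/n}$. For $0\le\alpha,\alpha'\le\sigma$, set

$$F=\tfrac12+c'\alpha\Sigma_I,\qquad G=\tfrac12+c'\alpha'\Sigma_I.$$

Choose $c$ small enough that, by (15), any class of $Q+1$ functions has radius at most $\sigma$. Then choose $c'$ small enough that (18) is bounded. The gap (17) equals $2c'^2\alpha\alpha'$.

At times other than $k$, each nuisance parameter takes at most two forms, and we put both in its class. At time $k$, a class either *lists* all $Q+1$ possible forms or contains only the constant corresponding to probability $1/2$. In the latter case, for small $c'$, its approximation error is at most $\alpha$ for the PS and at most $\alpha'$ for the OR. The following choices therefore respect all budgets.

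| Listed nuisance | $\sigma$ | $\alpha$ | $\alpha'$ |
|---|---|---|---|
| neither | $1$ | $a$ | $b$ |
| PS | $u$ | $u$ | $\min(b,u)$ |
| OR | $v$ | $\min(a,v)$ | $v$ |
| both | $\min(u,v)$ | $\min(u,v)$ | $\min(u,v)$ |

The best of these four choices gives a lower bound of a constant multiple of

$$ab+u\min(b,u)+v\min(a,v)+\min(u,v)^2.\tag{19}$$

By symmetry, suppose $v\le u$. If $b\le u$, then (19) is at least $ab+bu+v^2\ge\rho(a,b,u,v)$. If $b>u$, then $av\le ab$, so (19) is at least $ab+u^2\ge\rho(a,b,u,v)/2$. This proves Theorem 5(ii). ∎
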